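# Skorokhod Representations in Arbitrary Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which sequences of Borel probability measures on a metric space are the laws of a convergent sequence of random variables. No separability is assumed.

Convergence in probability can be arranged iff the measures converge in the bounded Lipschitz metric. This answers a question of Berti, Pratelli and Rigo, who had obtained such a representation on a finitely additive probability space. We also characterize the sequences for which almost sure convergence can be arranged.

It follows that Skorokhod's theorem holds for all sequences converging weakly to $\mu$ iff the measure algebra of $\mu$ is separable. All the proofs are in $ZFC$.

## §0. Introduction.

A weakly convergent sequence of probability measures on a Polish space is the sequence of laws of almost surely convergent random variables. This is the representation theorem of Skorokhod [13]. Dudley [6] removed completeness, and Wichura [17] showed that the theorem holds in any metric space, provided that the limit is concentrated on a separable set. We shall see what becomes of it when this last hypothesis is dropped as well.

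We start with the terminology.

Throughout, $(S,d)$ is a metric space, and a *law* is a Borel probability measure on $S$. For $A\subseteq S$, let $A^\epsilon=\{x: d(x,A)<\epsilon\}$. Laws $\mu_n$ converge *weakly* to $\mu_0$ iff $\int f\,d\mu_n\to\int f\,d\mu_0$ for all bounded continuous $f$. The *bounded Lipschitz metric* is
$$\beta(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big| \;:\; f:S\to[0,1]\text{ is 1-Lipschitz}\Big\}.$$
Convergence in $\beta$ implies weak convergence. We write $\lambda$ for Lebesgue measure on $[0,1]$.

**Definition.** A *representation* of $(\mu_n:n\ge0)$ is a sequence of measurable maps $X_n:\Omega\to S$ on one countably additive probability space $(\Omega,\mathcal A,P)$, such that $X_n$ has law $\mu_n$. It converges

- *in probability* iff $P^*(d(X_n,X_0)>\epsilon)\to0$ for each $\epsilon>0$;
- *almost surely* iff $X_n\to X_0$ outside a null event;
- *almost uniformly* iff $X_n\to X_0$ uniformly on events of probability arbitrarily close to 1.

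The outer measure $P^*$ is needed because $d(X_n,X_0)$ may fail to be measurable. Almost uniform convergence implies each of the other two kinds.

By Marczewski and Sikorski [11], some metric space carries a law which is not concentrated on a separable set iff there is a real-valued measurable cardinal. So, it is consistent that Wichura's theorem covers all laws. On the other hand, by Solovay [14], if a measurable cardinal is consistent, then so is a real-valued measurable cardinal $\le\mathfrak c$. The problem is to find the form of Skorokhod's theorem which is true whether or not such cardinals exist.

Berti, Pratelli and Rigo studied this in a series of papers, surveyed in [5]. They showed in [1] that weak convergence may then be insufficient, even for convergence in probability. They proposed convergence in $\beta$ as the correct condition, and also considered it for measures on smaller $\sigma$-algebras $\mathcal G$. They proved it correct for $D[0,1]$ with the uniform distance [2]. In [3] they did so, with universally measurable test functions, whenever $\mathcal G$ is countably generated, $d$ is $\mathcal G\otimes\mathcal G$ measurable, and $\mu_n$ is perfect for $n>0$. These results leave open their question for Borel measures (see [3,4,5]):

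> If the $\mu_n$ are laws and $\beta(\mu_n,\mu_0)\to0$, is there a representation which converges in probability?

In [4] they gave a positive answer with a *finitely* additive $P$. The obstacle to countable additivity is that couplings of non-perfect measures cannot always be glued together, and an atomless measure on all subsets of a set is never perfect.

In §1, we show that gluing is always possible over a factor in which every set is measurable. In §2, we use this to answer the question affirmatively (Theorem 2.1). In §3, we give a necessary and sufficient condition for almost sure convergence (Theorem 3.0). In §4, we show that both conditions reduce to weak convergence exactly when the limit has a separable measure algebra (Theorem 4.1). In §5, we turn to smaller $\sigma$-algebras, where no large cardinals are needed to obtain non-trivial examples.

Our estimates depend on the limit law. We do not know whether they can be made uniform, as they can for separable spaces.

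The following notion replaces the countable partitions used in the classical proofs. For $0<\epsilon\le1$, an *$\epsilon$-grid* consists of a number $\eta\in(0,\epsilon]$, called its *width*, and non-empty closed sets $F_i$ $(i\in I)$, such that $d(F_i,F_j)\ge2\eta$ for $i\ne j$ and each $G_i=F_i^\eta$ has diameter less than $\epsilon$. The $G_i$ are then disjoint. For $J\subseteq I$, let
$$F_J=\bigcup_{i\in J}F_i,\qquad G_J=\bigcup_{i\in J}G_i .$$
Then $F_J$ is closed and $G_J=(F_J)^\eta$ is open. So, for any law $\mu$, both $J\mapsto\mu(F_J)$ and $J\mapsto\mu(G_J)$ are measures defined on *all* subsets of $I$.

Grids are obtained by the well-ordering argument from Stone's proof of paracompactness [15]:

**Lemma 0.0.** If $\mu$ is a law and $0<\epsilon\le1$, there is an $\epsilon$-grid with $\mu(F_I)>1-\epsilon$.

**Proof.** Well-order $S$, and let $U_s$ be the open ball of radius $\epsilon/4$ about $s$. For $k\ge1$, let
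$$F_{s,k}=S\setminus\Big((S\setminus U_s)^{1/k}\cup\bigcup_{t<s}U_t\Big).$$
This is a closed subset of $U_s$. If $t<s$, $x\in F_{t,k}$ and $y\in F_{s,k}$, then $y\notin U_t$, so $d(x,y)\ge1/k$. Hence $\bigcup_sF_{s,k}$ is closed. These unions increase with $k$. They cover $S$, since if $s$ is least with $x\in U_s$, then $x\in F_{s,k}$ for large $k$. Fix $k$ for which the union has measure greater than $1-\epsilon$. Take the non-empty $F_{s,k}$, with $\eta=\min(1/(2k),\epsilon/8)$. ★

## §1. Gluing over a Power Set.

Let $(Y,\Sigma,\nu)$ be a probability space and $I$ a set. Call $q:Y\to I$ *fully measurable* iff $q^{-1}(J)\in\Sigma$ for every $J\subseteq I$. Then $\nu q^{-1}$ is a measure on $\mathcal P(I)$, and every real function on $I$ is measurable for it.

In general, a conditional distribution need not live on the corresponding fibre. Here it does, because an arbitrary choice of witnesses to the contrary would be measurable.

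**Lemma 1.0.** Let $q:Y\to I$ be fully measurable, let $m=\nu q^{-1}$, and let $\varphi:Y\to2^\omega$ be measurable. There are Borel probability measures $K_i$ $(i\in I)$ on $2^\omega$ such that:

a. $\nu(q^{-1}(J)\cap\varphi^{-1}(B))=\int_JK_i(B)\,dm(i)$ for all $J\subseteq I$ and all Borel $B$.

b. For $m$-almost every $i$, the set $\varphi(q^{-1}\{i\})$ has outer measure 1 for $K_i$.

**Proof.** For clopen $B$, let $i\mapsto K_i(B)$ be a Radon–Nikodym derivative of $J\mapsto\nu(q^{-1}(J)\cap\varphi^{-1}(B))$ with respect to $m$. There are only countably many clopen sets. So, after a change on a null set, each $K_i$ is a finitely additive probability on the clopen algebra, and hence extends to a Borel measure. Both sides of (a) are measures in $B$ and agree on clopen sets, so (a) holds.

By (a) and the $\pi$-$\lambda$ theorem,
$$\nu\{y:(q(y),\varphi(y))\in L\}=\int K_i(L_i)\,dm(i)\tag{1}$$
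for every $L\in\mathcal P(I)\otimes\mathrm{Borel}(2^\omega)$, where $L_i$ is the section of $L$ at $i$.

For each $i$ at which the conclusion of (b) fails, choose a compact $L_i$ which is disjoint from $\varphi(q^{-1}\{i\})$ and has $K_i(L_i)>0$. For the other $i$, let $L_i=\emptyset$. Let $L=\bigcup_i\{i\}\times L_i$. The complement of $L$ is
$$\bigcup_{B\text{ clopen}}\{i:B\cap L_i=\emptyset\}\times B,$$
a countable union of measurable rectangles, so (1) applies to $L$. The set on the left of (1) is empty. Hence $K_i(L_i)=0$ for almost every $i$, which proves (b). ★

We shall use the standard fact that a product of sets of outer measure 1 has outer measure 1 for the product measure. Indeed, the inclusion map carries the product of the subspace measures to the product of the given measures.

**Theorem 1.1.** Let $(Y,\Sigma,\nu)$ and $(Y_t,\Sigma_t,\nu_t)$, for $t\in T$, be arbitrary probability spaces. Suppose that $p_t:Y\to I_t$ and $q_t:Y_t\to I_t$ are fully measurable and $\nu p_t^{-1}=\nu_tq_t^{-1}$. Then some probability space carries random elements $Z$ and $Z_t$ $(t\in T)$, with distributions $\nu$ and $\nu_t$, such that for each $t$, $p_t(Z)=q_t(Z_t)$ outside a null event.

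**Proof.** Let $m_t=\nu p_t^{-1}=\nu_tq_t^{-1}$. The set $p_t^{-1}(I_t\setminus q_t(Y_t))$ is measurable and null. Redefining $p_t$ there to be a constant in $q_t(Y_t)$, we may assume that $p_t(Y)\subseteq q_t(Y_t)$. Let
$$\Omega=\Big\{(y,(y_t)_{t\in T})\in Y\times\prod_tY_t\;:\;q_t(y_t)=p_t(y)\text{ for all }t\Big\},$$
and let $Z$ and the $Z_t$ be the coordinate maps. For $A\in\Sigma_t$, let $\delta_t(A)$ be a Radon–Nikodym derivative of $J\mapsto\nu_t(A\cap q_t^{-1}(J))$ with respect to $m_t$. We shall find a probability measure $P$ on $\Omega$ such that
$$P(Z\in A\text{ and }Z_t\in A_t\text{ for }t\in T')=\int_A\prod_{t\in T'}\delta_t(A_t)(p_t(y))\,d\nu(y)\tag{2}$$
whenever $T'\subseteq T$ is finite, $A\in\Sigma$ and $A_t\in\Sigma_t$. This gives the required distributions. Since $\nu p_t^{-1}=m_t$, the right side does not depend on the choice of the derivatives.

A *code* $c$ consists of a countable $T_c\subseteq T$ and measurable maps $\varphi:Y\to2^\omega$ and $\varphi_t:Y_t\to2^\omega$ $(t\in T_c)$. It determines the map
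$$\Phi_c=\big(\varphi(Z),(\varphi_t(Z_t))_{t\in T_c}\big):\Omega\to2^\omega\times(2^\omega)^{T_c}.$$
Let $\mathcal A_c$ be the $\sigma$-algebra of preimages of Borel sets under $\Phi_c$. Apply Lemma 1.0 to $q_t$ and $\varphi_t$ to get measures $K^t_i$. For Borel $B\subseteq 2^\omega\times(2^\omega)^{T_c}$, let
$$Q_c(B)=\int\Big(\bigotimes_{t\in T_c}K^t_{p_t(y)}\Big)(B_{\varphi(y)})\,d\nu(y).$$
The integrand is measurable when $B$ is a finite-dimensional rectangle, and hence for all $B$. So $Q_c$ is a Borel probability measure.

Suppose that $B$ is disjoint from $\Phi_c(\Omega)$. Every fibre $q_t^{-1}\{p_t(y)\}$ is non-empty, including those with $t\notin T_c$. So, for each $y$, the section $B_{\varphi(y)}$ is disjoint from
$$\prod_{t\in T_c}\varphi_t\big(q_t^{-1}\{p_t(y)\}\big).$$
By Lemma 1.0(b) and the countability of $T_c$, for almost every $y$ each factor has outer measure 1 for the corresponding $K^t_{p_t(y)}$. Then the product has outer measure 1 too. Hence $Q_c(B)=0$.

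Thus $\Phi_c(\Omega)$ has outer measure 1 for $Q_c$, and $P_c(\Phi_c^{-1}(B))=Q_c(B)$ defines a probability measure on $\mathcal A_c$. By Lemma 1.0(a), $P_c$ satisfies (2) whenever $T'\subseteq T_c$, $A\in\sigma(\varphi)$ and $A_t\in\sigma(\varphi_t)$. These events form a $\pi$-system generating $\mathcal A_c$.

Say that $c'$ *refines* $c$ iff $T_c\subseteq T_{c'}$, $\sigma(\varphi)\subseteq\sigma(\varphi')$, and $\sigma(\varphi_t)\subseteq\sigma(\varphi'_t)$ for $t\in T_c$. In that case $P_{c'}$ extends $P_c$, because the right side of (2) does not mention the code. Since $(2^\omega)^\omega$ is homeomorphic to $2^\omega$, any countably many codes have a common refinement. Therefore $\mathcal A=\bigcup_c\mathcal A_c$ is a $\sigma$-algebra, and $P=\bigcup_cP_c$ is a countably additive probability on it. Every instance of (2) is covered by some code. ★

We now specialize this to grids. Given laws $\mu,\nu$ and a grid, let $m(J)=\mu(F_J)$. Call $h:I\to[0,1]$ a *matching of $\mu$ into $\nu$* iff
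$$\int_Jh\,dm\le\nu(G_J)\quad\text{for all }J\subseteq I.$$
Its *mass* is $\int h\,dm$. Note that $h=0$ is always a matching. Let
$$W(h)=\{(x,u)\in S\times[0,1]\;:\;x\in F_i\text{ and }u<h(i)\text{ for some }i\}.$$
This is the union, over rational $r\in[0,1]$, of the sets $F_{\{h>r\}}\times[0,r)$. So it is measurable, and its $\mu\times\lambda$ measure is the mass of $h$.

**Lemma 1.2.** Let $\mu$ be a law. For each $t\in T$, let $\nu_t$ be a law, and let $h_t$ be a matching of $\mu$ into $\nu_t$ on some $\epsilon_t$-grid. Then there are random elements $(X,U)$ with distribution $\mu\times\lambda$ and $X_t$ with law $\nu_t$, such that for each $t$, outside a null event,
$$(X,U)\in W(h_t)\ \Longrightarrow\ d(X_t,X)<\epsilon_t .$$

**Proof.** Fix $t$, and omit it from the notation. Let $\rho(J)=\int_Jh\,dm$. Since $h$ is a matching, $\rho$ has a density $g:I\to[0,1]$ with respect to $J\mapsto\nu(G_J)$. Add a new point $*$ to $I$, and define $p,q:S\times[0,1]\to I\cup\{*\}$ as follows. Let $p(x,u)=i$ if $x\in F_i$ and $u<h(i)$. Let $q(x,u)=i$ if $x\in G_i$ and $u<g(i)$. In the remaining cases, the value is $*$.

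The argument just given for $W(h)$ shows that $p$ and $q$ are fully measurable. Moreover,
$$(\mu\times\lambda)p^{-1}=(\nu\times\lambda)q^{-1},$$
since both are probability measures which agree with $\rho$ on subsets of $I$. If $p(x,u)=q(x',u')=i\ne*$, then $x,x'\in G_i$, so $d(x,x')<\epsilon$.

Now apply Theorem 1.1 to all these pairs $p_t,q_t$. Let $(X,U)=Z$, and let $X_t$ be the first coordinate of $Z_t$. ★

## §2. Convergence in Probability.

By Lemma 1.2, our task is to find matchings of large mass. Given laws $\mu,\nu$ and a grid, again let $m(J)=\mu(F_J)$. The Lebesgue decomposition provides a function $f_\nu:I\to[0,\infty)$ and an $m$-null set $D_\nu$ such that
$$\nu(G_J)=\int_Jf_\nu\,dm+\nu(G_{J\cap D_\nu})\quad\text{for all }J\subseteq I.\tag{3}$$
Any $h:I\to[0,1]$ with $h\le f_\nu$ is a matching of $\mu$ into $\nu$.

We can treat all laws near a given one at the same time, so the result applies to nets as well as to sequences.

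**Theorem 2.0.** Let $\mu$ be a law. There is a probability space carrying a random element $X$ with law $\mu$ and, for every law $\nu$, a random element $X_\nu$ with law $\nu$, with the following property. For each $\epsilon>0$ there is a $\delta>0$ such that
$$\beta(\nu,\mu)<\delta\ \Longrightarrow\ P^*(d(X_\nu,X)>\epsilon)<\epsilon .$$

**Proof.** For each $k\ge1$, use Lemma 0.0 to fix a $2^{-k}$-grid with $\mu(F_I)>1-2^{-k}$. Let $\eta_k$ be its width, and let $\delta_k=2^{-k}\min(\eta_1,\dots,\eta_k)$. Then $\delta_k\searrow0$.

Suppose that $\beta(\nu,\mu)<\delta_k$, and work in the $k$-th grid. For non-empty $J\subseteq I$, the function $\psi(x)=\max(0,\eta_k-d(x,F_J))$ is 1-Lipschitz with values in $[0,1]$. Hence
$$\eta_k\,m(J)\le\int\psi\,d\mu\le\int\psi\,d\nu+\delta_k\le\eta_k\,\nu(G_J)+\delta_k,$$
so $m(J)\le\nu(G_J)+2^{-k}$. Let $h=\min(1,f_\nu)$ and $J=\{f_\nu<1\}\setminus D_\nu$. By (3),
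$$\int(1-h)\,dm=m(J)-\nu(G_J)\le2^{-k}.$$
So $h$ is a matching of $\mu$ into $\nu$ with mass greater than $1-2^{1-k}$.

If $0<\beta(\nu,\mu)<\delta_1$, let $h_\nu$ be this matching, for the largest $k$ with $\beta(\nu,\mu)<\delta_k$. If $\beta(\nu,\mu)\ge\delta_1$, let $h_\nu=0$ on the first grid. Apply Lemma 1.2, with $T$ the set of all laws other than $\mu$, and let $X_\mu=X$. Then, for every $k$, $\beta(\nu,\mu)<\delta_k$ implies $P^*(d(X_\nu,X)\ge2^{-k})<2^{1-k}$. ★

In particular, we have the answer to the question in §0:

**Theorem 2.1.** A sequence $(\mu_n:n\ge0)$ of laws on a metric space has a representation which converges in probability iff $\beta(\mu_n,\mu_0)\to0$.

**Proof.** Sufficiency follows from Theorem 2.0. For necessity, take a representation which converges in probability, and let $f:S\to[0,1]$ be 1-Lipschitz. The event $\{|f(X_n)-f(X_0)|>\epsilon\}$ is measurable and is contained in $\{d(X_n,X_0)>\epsilon\}$. Taking the supremum over $f$, we get
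$$\beta(\mu_n,\mu_0)\le\epsilon+P^*(d(X_n,X_0)>\epsilon)$$
for every $\epsilon>0$. ★

## §3. Almost Sure Convergence.

Here the mass which is left unmatched must be small for a whole tail of the sequence at once. When $d$ is the discrete metric, convergence means eventual equality, and the criterion is known to be expressed by the infimum of the densities along a tail; see Sethuraman [12] and Thorisson [16]. We use the same infimum on each grid.

**Theorem 3.0.** For a sequence $(\mu_n:n\ge0)$ of laws on a metric space, the following are equivalent.

a. Some representation converges almost uniformly.

b. Some representation converges almost surely.

c. For each $\epsilon>0$ there is an $N\ge1$ such that, for all Borel sets $C_n$ $(n\ge N)$,
$$\mu_0\Big(\bigcup_{n\ge N}C_n\Big)\le\sum_{n\ge N}\mu_n(C_n^\epsilon)+\epsilon .$$

d. For each $\epsilon\in(0,1)$ there are an $N\ge1$ and a Borel set $E$ with $\mu_0(E)\ge1-\epsilon$ such that, for all $n\ge N$ and all Borel $C$,
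$$(1-\epsilon)\,\mu_0(C\cap E)\le\mu_n(C^\epsilon).$$

**Proof.** Clearly (a) implies (b).

For (b) $\Rightarrow$ (c), suppose that (c) fails for $\epsilon$. A violation of the inequality is already witnessed by finitely many of the $C_n$. So there are finite intervals of integers $L_0<L_1<\cdots$ and Borel sets $C_n$ such that, for every $k$,
$$\mu_0\Big(\bigcup_{n\in L_k}C_n\Big)>\sum_{n\in L_k}\mu_n(C_n^\epsilon)+\epsilon .$$
In any representation, the event
$$B_k=\Big\{X_0\in\bigcup_{n\in L_k}C_n\Big\}\setminus\bigcup_{n\in L_k}\{X_n\in C_n^\epsilon\}$$
is measurable and has probability greater than $\epsilon$. On $B_k$, we have $d(X_n,X_0)\ge\epsilon$ for some $n\in L_k$. So convergence fails on $\limsup_kB_k$, which has probability at least $\epsilon$.

For (c) $\Rightarrow$ (a), fix $k\ge1$ and a $2^{-k}$-grid with $\mu_0(F_I)>1-2^{-k}$. Let $\eta$ be its width, and let $N_k$ be given by (c) for $\epsilon=\eta$. Any larger number also satisfies (c), so we may arrange that $N_1<N_2<\cdots$. Let $m(J)=\mu_0(F_J)$, let $f_n$ and $D_n$ be as in (3) for $\nu=\mu_n$, and let
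$$h_k=\min\Big(1,\inf_{n\ge N_k}f_n\Big).$$
This is a matching of $\mu_0$ into $\mu_n$ for every $n\ge N_k$.

To estimate its mass, fix $\gamma>0$. Partition $\{h_k<1\}\setminus\bigcup_{n\ge N_k}D_n$ into sets $J_n$ $(n\ge N_k)$ such that $f_n\le h_k+\gamma$ on $J_n$. Apply (c) with $C_n=F_{J_n}$, so that $C_n^\eta=G_{J_n}$. By (3),
$$m\Big(\bigcup_nJ_n\Big)\le\sum_n\int_{J_n}f_n\,dm+\eta\le\int_{\bigcup_nJ_n}h_k\,dm+\gamma+\eta .$$
That is, $\int(1-h_k)\,dm\le\gamma+\eta$. Since $\gamma$ was arbitrary and $\eta\le2^{-k}$, the mass of $h_k$ is greater than $1-2^{1-k}$.

Now apply Lemma 1.2, using $h_k$ for all $n$ with $N_k\le n<N_{k+1}$, and the zero matching for $1\le n<N_1$. Let $X_0=X$. The event
$$\bigcap_{k\ge j}\{(X,U)\in W(h_k)\}$$
has probability at least $1-2^{2-j}$. On it, apart from one null event, $d(X_n,X_0)<2^{-k}$ whenever $k\ge j$ and $N_k\le n<N_{k+1}$. This proves (a).

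For (a) $\Rightarrow$ (d), choose $N$ and an event $A$ with $P(A)\ge1-\epsilon^2$, such that $d(X_n,X_0)<\epsilon$ on $A$ for all $n\ge N$. Let $\rho(C)=P(A\cap\{X_0\in C\})$. Then $\rho(C)\le\mu_n(C^\epsilon)$ for $n\ge N$. Also, $\rho$ has a density $w:S\to[0,1]$ with respect to $\mu_0$, and $\int(1-w)\,d\mu_0\le\epsilon^2$. By Markov's inequality, $E=\{w\ge1-\epsilon\}$ has measure at least $1-\epsilon$. Finally, $(1-\epsilon)\mu_0(C\cap E)\le\rho(C)$.

For (d) $\Rightarrow$ (c), we may assume that $\epsilon<1$. Apply (d) with $\epsilon/2$, and let $C=\bigcup_{n\ge N}C_n$. Then
$$\mu_0(C)\le(1-\epsilon/2)\,\mu_0(C\cap E)+\epsilon\le\sum_{n\ge N}\mu_n(C_n^\epsilon)+\epsilon.\quad★$$

## §4. When Weak Convergence Is Enough.

The measure algebra of a finite measure is metrized by the measure of the symmetric difference. Say that the measure has *countable type* iff this metric space is separable. A law which is concentrated on a separable set has countable type. The converse can fail, as shown by a non-principal two-valued measure on a discrete space, if there is one.

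We need two facts about a set $I$.

- (Ulam; see [8].) There is a non-zero finite atomless measure on $\mathcal P(I)$ iff there is a real-valued measurable cardinal $\le\min(|I|,\mathfrak c)$.
- (Gitik and Shelah [9]; see also [8].) No such measure has countable type.

Džamonja and Kunen [7, Theorem 1.1] used the second fact, together with measures induced on the power set of an index set, to study the type of Borel measures on compact scattered ordered spaces. For metric spaces, the same tools give:

**Lemma 4.0.** A law $\mu$ has countable type iff, for every grid, the measure $m(J)=\mu(F_J)$ is purely atomic.

**Proof.** The map $J\mapsto F_J$ embeds the measure algebra of $m$ isometrically into that of $\mu$. If $m$ is not purely atomic, then it is atomless on some set of positive measure. By the Gitik–Shelah theorem, neither algebra is then separable.

Conversely, for each $k\ge1$ fix a $1/k$-grid with $\mu(F_I)>1-1/k$. A purely atomic finite measure has countable type. So the sets $F_J$ from all these grids together form a separable subset of the measure algebra of $\mu$. Let $C$ be closed, and in the $k$-th grid let $J=\{i:F_i\cap C\ne\emptyset\}$. Then $C\cap F_I\subseteq F_J\subseteq C^{1/k}$, so
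$$\mu(C\,\Delta\,F_J)\le1/k+\mu(C^{1/k}\setminus C)\to0 .$$
In a metric space, the closed sets are dense in the measure algebra of any law. So our separable subset is dense. ★

The first counterexample in the next proof is of the kind given in [1]. Here we build it around a prescribed limit.

**Theorem 4.1.** For a law $\mu_0$ on a metric space, the following are equivalent.

a. $\mu_0$ has countable type.

b. Whenever $\mu_n\to\mu_0$ weakly, some representation converges almost uniformly.

c. Whenever $\mu_n\to\mu_0$ weakly, some representation converges almost surely.

d. Whenever $\mu_n\to\mu_0$ weakly, some representation converges in probability.

e. Whenever $\beta(\mu_n,\mu_0)\to0$, some representation converges almost surely.

**Proof.** The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (e) and (b) $\Rightarrow$ (d) are immediate.

Assume (a), and let $\mu_n\to\mu_0$ weakly. To prove (b), we verify Theorem 3.0(d). Fix $\epsilon\in(0,1)$ and an $\epsilon$-grid with $\mu_0(F_I)>1-\epsilon$, and let $m(J)=\mu_0(F_J)$. By Lemma 4.0, there are disjoint atoms $J_1,\dots,J_r$ of $m$ whose union has measure greater than $1-\epsilon$.

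The family $\mathcal U_l=\{J\subseteq J_l:m(J)=m(J_l)\}$ is closed under countable intersections. So it has a member which minimizes $\mu_n(G_J)$ over $\mathcal U_l$ for all $n$ simultaneously. Replace $J_l$ by this member. Now each $J\subseteq J_l$ either is $m$-null, or satisfies $m(J)=m(J_l)$ and $\mu_n(G_J)=\mu_n(G_{J_l})$ for all $n$.

Since $G_{J_l}$ is open, weak convergence gives
$$\liminf_n\mu_n(G_{J_l})\ge\mu_0(G_{J_l})\ge m(J_l)>0.$$
Choose $N$ such that $\mu_n(G_{J_l})\ge(1-\epsilon)m(J_l)$ for all $n\ge N$ and $l\le r$. Let $J^*=J_1\cup\dots\cup J_r$. Summing over $l$, we get $(1-\epsilon)m(J)\le\mu_n(G_J)$ for all $J\subseteq J^*$ and $n\ge N$.

Let $E=F_{J^*}$. Given a Borel set $C$, let $J=\{i\in J^*:F_i\cap C\ne\emptyset\}$. Then $C\cap E\subseteq F_J$ and $G_J\subseteq C^\epsilon$. Hence $(1-\epsilon)\mu_0(C\cap E)\le\mu_n(C^\epsilon)$ for $n\ge N$, as required.

Now assume that (a) fails. We refute (d) and (e). By Lemma 4.0, there are a grid, of width $\eta$, and a set $H\subseteq I$ such that $m(J)=\mu_0(F_J)$ is atomless on $H$ and $a=m(H)>0$. Let $m'(J)=\mu_0(G_J)$. Since $m\le m'$, every atom of $m'$ inside $H$ is $m$-null. Removing countably many such atoms, we may assume that $m'$ is also atomless on $H$. So we can choose sets $H_s$, for $s\in2^{<\omega}$, such that $H_{()}=H$ and each $H_s$ is partitioned into $H_{s0}$ and $H_{s1}$, of equal $m'$ measure.

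For $n\ge1$, define $r_n:S\to\{-1,0,1\}$ to be $0$ off $G_H$ and $(-1)^{s(n-1)}$ on $G_{H_s}$, for $s$ of length $n$. The $r_n$ have mean 0 and are orthogonal in $L^2(\mu_0)$. Let $R_n=\{i\in H:r_n=-1\text{ on }G_i\}$. Changing the sign of $r_n$ if necessary, we may assume that $m(R_n)\ge a/2$. Let $d\mu_n=(1+r_n)\,d\mu_0$. By Bessel's inequality, $\mu_n\to\mu_0$ weakly. But $\mu_n(G_{R_n})=0$. So, in any representation, the event $\{X_0\in F_{R_n},\ X_n\notin G_{R_n}\}$ has probability at least $a/2$, and $d(X_n,X_0)\ge\eta$ on it. Thus (d) fails.

Next, list the non-empty members of $2^{<\omega}$ without repetition as $s_1,s_2,\dots$, and let $\mu_n$ be $\mu_0$ conditioned on the complement of $G_{H_{s_n}}$. Since $m'(H_{s_n})\to0$, we have $\mu_n\to\mu_0$ in total variation, and hence in $\beta$. In any representation, almost surely $X_n\notin G_{H_{s_n}}$ for all $n$. Every point of $F_H$ lies in $F_{H_{s_n}}$ for infinitely many $n$. So, on an event of probability $a$, $d(X_n,X_0)\ge\eta$ infinitely often. Thus (e) fails. ★

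**Corollary 4.2.** Let $\kappa$ be the density of $S$. Every weakly convergent sequence of laws on $S$ has an almost surely convergent representation iff there is no real-valued measurable cardinal $\le\min(\kappa,\mathfrak c)$.

**Proof.** By Theorem 4.1, the first condition says that every law on $S$ has countable type. If some law does not, then by Lemma 4.0 the index set $I$ of some grid carries a non-zero atomless measure on $\mathcal P(I)$. Since $|I|\le\kappa$, Ulam's theorem provides the cardinal.

Conversely, let $\theta\le\min(\kappa,\mathfrak c)$ be real-valued measurable. For each $k\ge1$, choose a maximal $1/k$-separated subset of $S$. The union of these is dense, and $\theta$ is regular and uncountable, so one of them has size at least $\theta$. All its subsets are closed, so an atomless probability on its power set defines a law on $S$. By the Gitik–Shelah theorem, this law does not have countable type. ★

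## §5. Smaller $\sigma$-Algebras.

In this section, the $\mu_n$ are probability measures on a $\sigma$-algebra $\mathcal G$ for which $d$ is $\mathcal G\otimes\mathcal G$ measurable. A representation now consists of $\mathcal G$-measurable maps.

Theorem 2.1 needs no perfectness hypothesis, so one might hope to remove that hypothesis from the theorem of [3] as well. This cannot be done.

**Theorem 5.0.** There are a metric space $S$, a countably generated $\sigma$-algebra $\mathcal G$ of Borel sets making $d$ measurable, and probability measures $\mu_n$ on $\mathcal G$, with the following properties for each $n\ge1$.

a. $|\int f\,d\mu_n-\int f\,d\mu_0|\le3/n$ for every bounded 1-Lipschitz $f$ which is universally measurable for $\mathcal G$.

b. In every representation, $d(X_n,X_0)=1$ almost surely.

**Proof.** Split $[0,1]$ into sets $H$ and $H'$, each of outer Lebesgue measure 1. Let
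$$S=(H\times\{0\})\ \cup\ \bigcup_{n\ge1}(H'\times\{1/n\})\ \cup\ \bigcup_{n\ge1}([0,1]\times\{-1/n\}).$$
Let $d((x,s),(y,t))$ be $\min(1,|s-t|)$ if $x=y$, and $1$ otherwise. Let $\mathcal G$ be the trace on $S$ of the Borel sets of the plane. Since $d$ is a Borel function of its four coordinates and refines the Euclidean topology, $\mathcal G$ is as required. Let $\mu_0$ and $\mu_n$ be the subspace measures induced by $\lambda$ on $H\times\{0\}$ and $H'\times\{1/n\}$. Then (b) holds because $H\cap H'=\emptyset$.

Given $f$ as in (a), let $g(x)=f(x,-1/n)$. This is Lebesgue measurable, since $f$ is measurable for the copy of $\lambda$ on $[0,1]\times\{-1/n\}$. The function $(x,s)\mapsto g(x)$ has integral $\int g\,d\lambda$ under both $\mu_0$ and $\mu_n$. It differs from $f$ by at most $1/n$ on $H\times\{0\}$, and by at most $2/n$ on $H'\times\{1/n\}$. This proves (a). ★

On the positive side, the criterion in Theorem 3.0(d) remains correct when $(S,\mathcal G)$ is standard Borel. This includes $D[0,1]$ with the uniform distance and the $\sigma$-algebra generated by the evaluations. In this setting, $C^\epsilon$ is analytic for $C\in\mathcal G$, so it is measured by the completion of each $\mu_n$.

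Grids are replaced by Kellerer's duality theorem [10]. It says that if $\pi$ and $\nu$ are probability measures on standard Borel spaces $Y$ and $Y'$, and $R\subseteq Y\times Y'$ is Borel, then
$$\sup_\gamma\gamma(R)=\inf\{\pi(A)+\nu(B)\;:\;A,B\text{ Borel},\ R\subseteq(A\times Y')\cup(Y\times B)\},$$
where $\gamma$ ranges over the probability measures with marginals $\pi$ and $\nu$.

**Theorem 5.1.** If $(S,\mathcal G)$ is standard Borel, then $(\mu_n:n\ge0)$ has an almost surely convergent representation iff it satisfies Theorem 3.0(d), with $C$ and $E$ ranging over $\mathcal G$.

**Proof.** Since $d(X_n,X_0)$ is now measurable, Egorov's theorem applies. Necessity then follows as in the proof of (a) $\Rightarrow$ (d) in Theorem 3.0.

For sufficiency, take $E_k$ and $N_k$ for $\epsilon_k=2^{-k}$, with $N_1<N_2<\cdots$. Let $Y=S\times[0,1]$, $\pi=\mu_0\times\lambda$, and $W_k=E_k\times[0,1-\epsilon_k)$. For $N_k\le n<N_{k+1}$, let
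$$R_n=\{((x,u),y)\in W_k\times S\;:\;d(x,y)<\epsilon_k\}.$$
Suppose that $R_n\subseteq(A\times S)\cup(Y\times B)$, with $A$ and $B$ measurable. Let $C\in\mathcal G$ be the set of $x$ at which $W_k\setminus A$ has a section of positive measure. Then $C\subseteq E_k$ and $C^{\epsilon_k}\subseteq B$, so
$$\mu_n(B)\ge(1-\epsilon_k)\,\mu_0(C)\ge\pi(W_k\setminus A).$$
Thus $\pi(A)+\mu_n(B)\ge\pi(W_k)$. By Kellerer's theorem, $\pi$ and $\mu_n$ have a coupling $\gamma_n$ with $\gamma_n(R_n)>\pi(W_k)-2^{-n}$. For $1\le n<N_1$, let $\gamma_n=\pi\times\mu_n$.

The spaces are standard, so regular conditional distributions exist. Choose $(X_0,U)$ with distribution $\pi$. Then choose the $X_n$, conditionally independent given $(X_0,U)$, so that $((X_0,U),X_n)$ has distribution $\gamma_n$. Both $\sum_k(1-\pi(W_k))$ and $\sum_n2^{-n}$ are finite, so $d(X_n,X_0)\to0$ almost surely by the Borel–Cantelli lemma. ★
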